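# Entanglement harvesting in causal contact: exact reduction and optimal mode sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ng, Mann and Martín-Martínez showed that the entangling term of two Unruh-DeWitt detectors reduces to mutual information terms when the field commutator vanishes between the detectors. We remove this restriction. For any two detectors with disjoint compact supports, in any globally hyperbolic spacetime and any state, the entangling term is exactly a finite sum of mutual information terms. The number of terms is fixed by the causal structure and, borderline configurations aside, is minimal. For stationary configurations we obtain a single, absolutely convergent sum over modes that includes the commutator part. With Gaussian switching, truncation at frequency $\Lambda$ leaves an error $e^{-\Lambda d}$ times a power of $\Lambda$, where $d$ is the light travel time between the detectors. The mode sums in current use converge algebraically or diverge. We prove that no method using the same modes has a smaller worst-case error at large $\Lambda$: the exponent, the power and the constant are all optimal.

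## I. Introduction

Two localized quantum systems can become entangled by interacting with a quantum field, even if neither can signal to the other [1,2]. At leading order, this entanglement harvesting is a competition between local noise and a nonlocal *entangling term* $\mathcal M$. In most curved spacetimes the field is known only through its modes, and often only finitely many frequencies can be computed. The noise and *mutual information* terms are well suited to this situation, since they are Fourier transforms whose mode sums converge rapidly. The entangling term is time ordered, and is much harder to compute.

Ng, Mann and Martín-Martínez [3] split it as $\mathcal M=\mathcal M^++\mathcal M^-$ and expressed the anticommutator part $\mathcal M^+$ through mutual information terms. Their split is now commonly used to distinguish harvesting from communication [4]. It removes the time ordering, however, only when the commutator part $\mathcal M^-$ vanishes. With Gaussian switching the detectors are always in causal contact.

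In flat space the remaining integral can be treated analytically [3,5]. In curved space it has been computed mode by mode, for anti-de Sitter [6] and Schwarzschild [7] spacetimes. Bhattacharya, Yang, Zhang and Mann [8] recently examined its convergence in anti-de Sitter space. They found that time ordering leaves an algebraic tail, so that the series converges only conditionally in four and five dimensions and generally diverges in six or more. Subtracting the tail restores convergence, but the rate remains a power law, and the subtracted terms must be summed over *all* modes. A plain cutoff is also known to violate causality [9].

In this paper we show that these difficulties can be avoided. We first extend the reduction of [3] to arbitrary causal relations and count the terms it requires. We then construct an exponentially convergent mode sum for the whole of $\mathcal M$, and show that it is asymptotically optimal. The arguments use only positivity and microcausality, so they also cover derivative and nonlinear couplings, higher spins and interacting fields.

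Several of our tools have precedents. Defining time ordering by a causal partition of unity goes back to Epstein and Glaser, and causal factorization for probes was established by Fewster and Verch [10]. Finite propagation speed is a classical tool in spectral theory [11], and dispersion relations with analytic windows appear in Casimir calculations [12]. Kaiser-Bessel and prolate windows give exponentially accurate splittings of known flat-space kernels [13]. Eremenko and Yuditskii solved the related problem of approximating the sign function by entire functions outside a gap [14]. Our contributions are the exact count of terms, the mode sum for an arbitrary stationary background and state, and its sharp optimality.

## II. Basic formalism

Consider two-level detectors A and B with gaps $\Omega_I$, initially in their ground states, in a globally hyperbolic spacetime. They couple to a Hermitian local operator $\hat O(x)$, which in the usual model is the scalar field. We assume that $W(x,y)=\langle\hat O(x)\hat O(y)\rangle$ is a distribution of positive type on the detectors. We also assume microcausality: $W(x,y)=W(y,x)$ at spacelike separation.

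Let the smooth function $f_I$ be the product of the coupling, switching and smearing of detector $I$ with the phase $e^{i\Omega_I\tau_I}$. For a pointlike detector, integrals run along its worldline. The second-order coherence between $|g_Ag_B\rangle$ and $|e_Ae_B\rangle$ is [2,3]

$$
\mathcal M=-\iint f_A(x)f_B(y)\,\langle\mathcal T\hat O(x)\hat O(y)\rangle .\tag{1}
$$

We take the supports $S_A,S_B$ of $f_A,f_B$ to be disjoint. The time-ordered product then needs no renormalization. It equals $W(x,y)$ where $x$ is outside the causal past of $y$, and $W(y,x)$ where $y$ is outside the causal past of $x$.

When $f$ and $g$ belong to different detectors, we call

$$
\mathcal L(f,g)=\iint f(x)g(y)\,W(x,y)\tag{2}
$$

a mutual information term. It has no time ordering, so each mode contributes a product of two single-detector integrals. In the notation of [3], $\mathcal L(f_A,f_B)=\mathcal L_{AB}[\Omega_A,-\Omega_B]$. The main result of that paper is

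$$
\mathcal M=-\tfrac12\left[\mathcal L(f_A,f_B)+\mathcal L(f_B,f_A)\right]+\mathcal M^-,\tag{3}
$$

where $\mathcal M^-$ is a time-ordered integral of the commutator.

## III. Removing the time ordering

In this section $S_A$ and $S_B$ are compact, while the trajectories and the state are arbitrary.

Call a sequence of events a *chain* if it alternates between $S_A$ and $S_B$ and each event lies in the causal future of the previous one. Chains have bounded length. Indeed, the causal relation is closed, so the causally related pairs form a compact set, and a time function increases by at least a fixed positive amount along each link. Let $k_I$ be the greatest number of events in a chain starting in $S_I$, and put

$$
r=\min(k_A,k_B).
$$

We name the detectors so that $r=k_B$.

To divide the switching smoothly, we slightly enlarge the causal relation. Fix an auxiliary Riemannian distance. For $x,y$ in different supports, write $x\prec y$ if there are points $x',y'$ of the respective supports, within $\epsilon$ of $x,y$, with $y'$ in the causal future of $x'$. For small $\epsilon$, no $\prec$-chain starting in $S_B$ has $r+1$ events. Otherwise a convergent subsequence as $\epsilon\to0$ would give a true chain of that length.

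Fix such an $\epsilon$. Let $h(x)$ be the greatest length of a $\prec$-chain from $S_B$ ending at $x$, or zero if there is none. Then $0\le h\le r$, and $h$ is even on $S_A$ and odd on $S_B$. Moreover, $x\prec y$ implies $h(x)<h(y)$.

Cover each support by finitely many $\epsilon$-balls centred in it, take a subordinate smooth partition of unity, and group the balls by the value of $h$ at their centres. This gives

$$
f_A=f_0+f_2+\cdots,\qquad f_B=f_1+f_3+\cdots,
$$

with indices at most $r$. If $j>k$ have opposite parity, no point of $\operatorname{supp}f_j$ lies in the causal past of $\operatorname{supp}f_k$. The time ordering of each pair is therefore fixed, and (1) gives our first result.

**Result 1.** *For any two detectors with disjoint compact supports,*

$$
\mathcal M=-\sum_{j=1}^{r}\mathcal L\big(f_j,\;f_{j-1}+f_{j-3}+\cdots\big),\tag{4}
$$

*where the partition depends only on the supports and the causal structure.*

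If the commutator vanishes between the detectors, the order within each term is irrelevant, and (4) collapses to (3) with $\mathcal M^-=0$.

We next ask whether fewer terms could suffice. Define $r^\circ$ in the same way as $r$, but using timelike links, written $\ll$. The two numbers differ only when a null link is essential to a longest chain. For example, static pointlike detectors switched on over a common interval of length $T$ have $r=\lfloor T/d\rfloor+1$ and $r^\circ=\lceil T/d\rceil$. These agree unless $T/d$ is an integer.

Suppose that, for some fixed smooth functions $u_i,v_i,u_i',v_i'$,

$$
\mathcal M=-\sum_{i=1}^{p}\mathcal L(u_if_A,v_if_B)-\sum_{i=1}^{p'}\mathcal L(v_i'f_B,u_i'f_A)\tag{5}
$$

for every positive microcausal $W$. On $S_A\times S_B$ define $P(x,y)=\sum u_i(x)v_i(y)$ and $Q(x,y)=\sum u_i'(x)v_i'(y)$. Their ranks are at most $p$ and $p'$.

We test (5) on the ground state of an oscillator with quadratures $\hat X,\hat\Pi$. Taking $\hat O=\alpha(x)\hat X$ on $S_A$ and $\hat O=\beta(y)\hat X$ on $S_B$, for arbitrary real smooth $\alpha,\beta$, gives $P+Q=1$. Now replace $\beta\hat X$ by $\beta\hat\Pi$, with $\alpha,\beta$ supported near a timelike pair $x,y$. This is still microcausal. Since $\langle\hat X\hat\Pi\rangle=-\langle\hat\Pi\hat X\rangle=i/2$, it gives $P-Q=1$ if $y\ll x$, and $P-Q=-1$ if $x\ll y$. Hence

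$$
(P,Q)=(1,0)\ \text{ if }y\ll x,\qquad (P,Q)=(0,1)\ \text{ if }x\ll y .
$$

Write $r^\circ=2l$ or $2l+1$. On a chain $y_1\ll x_1\ll\dots\ll y_l\ll x_l$, the matrix $P(x_i,y_j)$ is triangular with unit diagonal, so $\operatorname{rank}P\ge l$. A chain starting in $S_A$ likewise gives $\operatorname{rank}Q\ge l$. This settles the even case.

In the odd case, suppose both ranks equal $l$, and take a chain $x_0\ll y_1\ll x_1\ll\dots\ll x_l$. The $l$ independent functions $P(\cdot,y_j)$ span all the functions $P(\cdot,y)$, and they vanish at $x_0$. Thus $P(x_0,\cdot)=0$. A chain starting at some $y_0\in S_B$ similarly gives $Q(\cdot,y_0)=0$. This contradicts $P+Q=1$ at $(x_0,y_0)$.

Therefore *every universal formula (5) has at least $r^\circ$ terms, and (4) is minimal whenever $r=r^\circ$.*

## IV. A single sum over modes

Now suppose that the spacetime, the state and the detectors' positions are stationary with respect to a Killing time $t$. We absorb any spatial smearing into operators $\hat O_I(t)$, and redshift factors into $f_I(t)$. The switching need no longer have compact support.

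By the Bochner-Schwartz theorem,

$$
\langle\hat O_I(t+s)\hat O_J(t)\rangle=\int e^{-i\omega s}\,d\mu_{IJ}(\omega)
$$

for a tempered, positive semidefinite matrix of measures $\mu$. In a free vacuum, $d\mu_{IJ}=\sum_j(2\omega_j)^{-1}\varphi_j(x_I)\overline{\varphi}_j(x_J)\,\delta(\omega-\omega_j)\,d\omega$. Other states, such as thermal ones, also contain negative frequencies.

The commutator is

$$
C(s)=\langle[\hat O_A(t+s),\hat O_B(t)]\rangle=\int e^{-i\omega s}d\sigma(\omega),\qquad d\sigma(\omega)=d\mu_{AB}(\omega)-d\mu_{BA}(-\omega).
$$

Let $2d>0$ be the round-trip light time between the detectors, and synchronize their time origins accordingly. Microcausality says that

$$
C(s)=0\quad\text{for }|s|<d.\tag{6}
$$

We call $\mu$ *admissible* if it satisfies (6). Since $\mu$ is tempered, there is an integer $n\ge0$ for which the tail

$$
\mathcal B=2\int_{|\omega|\ge\Lambda}\frac{|d\mu_{AB}(\omega)|}{|\omega|^{n+1}}\tag{7}
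$$

is finite. We will need no other quantitative information about the high modes.

The detectors enter through

$$
K(s)=\int f_A(t+s)f_B(t)\,dt,\qquad \hat K(z)=\int K(s)e^{-izs}ds=\hat f_A(z)\hat f_B(-z).
$$

We assume that $K(s)$ and $e^{as}K(s)$ are Schwartz functions for some $a>0$. Gaussian and smooth compactly supported switchings satisfy this for every $a$.

The retarded function $i\Theta(s)C(s)$ is well defined by (6). Let

$$
R(z)=i\int_0^\infty C(s)e^{izs}ds,\qquad \operatorname{Im}z>0 .
$$

The time-ordered product in (1) equals $\langle\hat O_B(t)\hat O_A(t+s)\rangle+\Theta(s)C(s)$. Parseval's formula then gives

$$
\mathcal M=-\int\hat K(-\omega)\,d\mu_{BA}(\omega)-\frac1{2\pi i}\int_{\mathbb R+ia}\hat K(z)R(z)\,dz .\tag{8}
$$

The usual mode sum amounts to inserting $R(z)=\int d\sigma(\omega)/(\omega-z)$, and its slow convergence comes from the factor $1/\omega$. Condition (6) allows many other choices. Let $F$ be entire of exponential type at most $d$, with $F(\omega)=O(|\omega|^{-n})$ on the real axis. We claim that

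$$
F(z)R(z)=\int\frac{F(\omega)\,d\sigma(\omega)}{\omega-z}.\tag{9}
$$

To see this, choose $\chi\in C_c^\infty(-d,d)$ with unit integral, and put $F_\epsilon(z)=F((1-2\epsilon)z)\,\hat\chi(\epsilon z)$. By the Paley-Wiener theorem, $F_\epsilon(z)=\int g(s)e^{izs}ds$ with $g$ smooth and supported in $|s|\le(1-\epsilon)d$. By (6), $g*(\Theta C)$ is supported at positive times and $g*((1-\Theta)C)$ at negative times. Hence

$$
g*(\Theta C)=\Theta\cdot(g*C)=\Theta(s)\int F_\epsilon(\omega)e^{-i\omega s}d\sigma(\omega).
$$

Multiplying by $ie^{izs}$ and integrating gives (9) for $F_\epsilon$. Since $|F_\epsilon(\omega)|\le\text{const}\cdot(1+|\omega|)^{-n}$ uniformly for small $\epsilon$, dominated convergence gives (9) for $F$.

We now choose $F$ to be large at low frequencies and small above $\Lambda$. Define

$$
\psi(u)=2\left(\frac1u\frac{d}{du}\right)^{n}\cosh u,\qquad \kappa=\sqrt{\Lambda^2-z^2},
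$$

$$
F(z)=\psi\big(d(\Lambda+\kappa)\big)+\psi\big(d(\Lambda-\kappa)\big).\tag{10}
$$

For instance, $\psi(u)=2(u\cosh u-\sinh u)/u^3$ when $n=2$. Expression (10) is even in $\kappa$, so it is entire in $z$, and its type is at most $d$.

We need two properties of $\psi$. Direct differentiation shows that $u^ne^{-u}\psi(u)\to1$ uniformly as $\operatorname{Re}u\to+\infty$. Also, $\psi$ is proportional to $u^{1/2-n}I_{n-1/2}(u)$, so that [15]

$$
\psi(u)=\psi(0)\prod_{k\ge1}\left(1+u^2/u_k^2\right),\qquad 0<u_1<u_2<\cdots.\tag{11}
$$

From now on we take $\Lambda$ large enough that

$$
\Lambda\ge a,\qquad \Lambda d\ge u_1,\qquad \tfrac12\le|u^ne^{-u}\psi(u)|\le2\ \text{ for }\operatorname{Re}u\ge\Lambda d.\tag{12}
$$

For $n\le2$ it suffices that $\Lambda\ge a$ and $\Lambda d\ge4.5$.

For real $|\omega|\ge\Lambda$, $\kappa$ is imaginary and $|\Lambda\pm\kappa|=|\omega|$. Thus

$$
|F(\omega)|\le4e^{\Lambda d}(d|\omega|)^{-n}.\tag{13}
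$$

On the contour in (8), write $z=\nu+ia$ and $\zeta=|z|/a\ge1$, and take $\operatorname{Re}\kappa>0$. We have $(\operatorname{Re}\kappa)^2-(\operatorname{Im}\kappa)^2=\Lambda^2-\nu^2+a^2$ and $\operatorname{Re}\kappa\,|\operatorname{Im}\kappa|=a|\nu|$. These are incompatible with $\operatorname{Re}\kappa<a$. Writing $x_+=\max(x,0)$, it follows that

$$
(\operatorname{Re}\kappa)^2\ge a^2+(\Lambda^2-\nu^2)_+\ge\Lambda^2/\zeta^2,\qquad |\kappa|\le\Lambda+|z|\le2\Lambda\zeta.\tag{14}
$$

To bound $F$ from below we compare its two terms factor by factor, as in Pólya's argument for the reality of zeros [16]. For real $y$,

$$
|\kappa-\Lambda-iy|^2=|\kappa+\Lambda-iy|^2-4\Lambda\operatorname{Re}\kappa .
$$

Every linear factor of (11) is therefore smaller at $u=d(\kappa-\Lambda)$ than at $u=d(\kappa+\Lambda)$. We keep only the factor with $y=u_1/d\le\Lambda$, for which $|\kappa+\Lambda-iy|\le4\Lambda\zeta$. Since $\psi$ is even,

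$$
\left|\frac{\psi(d(\Lambda-\kappa))}{\psi(d(\Lambda+\kappa))}\right|\le\sqrt{1-\frac1{4\zeta^3}}\le1-\frac1{8\zeta^3}.
$$

Together with (12) and $|\Lambda+\kappa|\le3\Lambda\zeta$, this gives

$$
|F(z)|\ge\frac{e^{d(\Lambda+\operatorname{Re}\kappa)}}{16\,\zeta^3\,(3\Lambda\zeta d)^n}.\tag{15}
$$

We may thus divide (9) by $F(z)$, insert it in (8), and exchange the integrals, which converge absolutely. The second term of (8) becomes $-\int w\,d\sigma$, with the weight

$$
w(\omega)=\frac{F(\omega)}{2\pi i}\int_{\mathbb R+ia}\frac{\hat K(z)\,dz}{F(z)\,(\omega-z)}.\tag{16}
$$

For real $\omega$ we have $|\omega|/|\omega-z|\le\zeta$. Equations (13)–(15) then show that, for $|\omega|\ge\Lambda$,

$$
|\omega^{n+1}w(\omega)|\le E_\Lambda:=\frac{32}{\pi}(3\Lambda)^n\int|\hat K(\nu+ia)|\,\zeta^{n+4}\,e^{-d\sqrt{(\Lambda^2-\nu^2)_+}}\,d\nu .\tag{17}
$$

This yields the central result of the paper.

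**Result 2.** *For every admissible $\mu$ with finite tail (7), and every $\Lambda$ satisfying (12), the entangling term is exactly the absolutely convergent mode sum*

$$
\mathcal M=-\int\Big\{w(\omega)\,d\mu_{AB}(\omega)+\big[\hat K(-\omega)-w(-\omega)\big]\,d\mu_{BA}(\omega)\Big\}.\tag{18}
$$

*Its restriction $\mathcal M_\Lambda$ to $|\omega|<\Lambda$ satisfies*

$$
|\mathcal M-\mathcal M_\Lambda|\le\mathcal B\Big(E_\Lambda+\sup_{|\omega|\ge\Lambda}|\omega^{n+1}\hat K(\omega)|\Big).\tag{19}
$$

Once $K$ is given, the weight depends on the spacetime and the state only through $d$ and $n$. The bound (19) decays faster than any power of $\Lambda$ for all the switchings we allow. Since $\mathcal M^+$ is already a sum with weights $\hat K$, the commutator part $\mathcal M^-=\mathcal M-\mathcal M^+$ is obtained from the same modes, with the same order of accuracy.

## V. The best possible cutoff

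We now assume in addition that

$$
|\hat K(\nu)|+|\hat K(\nu+ia)|=O(e^{-c|\nu|})\quad\text{for some }c>d.\tag{20}
$$

This holds for Gaussian switchings with arbitrary widths, gaps and delays. Limits are taken as $\Lambda\to\infty$ with $K,d,n,a$ fixed.

The asymptotics of $\psi$ give

$$
F(0)=\frac{(1+o(1))\,e^{2\Lambda d}}{(2\Lambda d)^n},\qquad \sup_{|\omega|\ge\Lambda}|\omega^nF(\omega)|\le\frac{(2+o(1))\,e^{\Lambda d}}{d^n},
$$

and $F(z)/F(0)\to1$ at fixed $z$. Write

$$
\omega^{n+1}w(\omega)=\frac{\omega^nF(\omega)}{F(0)}\cdot\frac1{2\pi i}\int_{\mathbb R+ia}\hat K(z)\,\frac{F(0)}{F(z)}\,\frac{\omega}{\omega-z}\,dz .
$$

At fixed $z$ the last two factors tend to one, uniformly in $|\omega|\ge\Lambda$. By (14), $\operatorname{Re}\kappa\ge\Lambda-|\nu|$, so (15) bounds their product by a constant times $\zeta^{n+4}e^{d|\nu|}$. By dominated convergence the integral tends uniformly to $2\pi K(0)$. The last term of (19) is $o(e^{-\Lambda d})$ by (20). Hence

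$$
|\mathcal M-\mathcal M_\Lambda|\le\big(2|K(0)|+o(1)\big)\,\mathcal B\,(2\Lambda)^ne^{-\Lambda d},\tag{21}
$$

uniformly in $\mu$.

To show that (21) cannot be improved, we construct an admissible system that has no modes below $\Lambda$ but has an entangling term of this size. The idea is that a field of mass $\Lambda$ still mediates a Yukawa interaction proportional to $e^{-\Lambda d}$.

The variable $b=z/(\Lambda+\kappa)$ maps the plane cut along the real rays $|\omega|\ge\Lambda$ onto the unit disc, and $\kappa=\Lambda(1-b^2)/(1+b^2)$. The function $e^{-2d\kappa}$ is even in $b$ and bounded by one. Let $U(b)$ be its Taylor polynomial of degree $2n$. On $|b|=1/2$ we have $\operatorname{Re}\kappa\ge3\Lambda/5$, so Cauchy's estimates give $|U|\le\delta:=2^{2n+1}e^{-6\Lambda d/5}$ on the closed disc. Define

$$
v=b^{-n}e^{-d\kappa},\qquad q=b^{-2n}\big(e^{-2d\kappa}-U(b)\big).
$$

Then $q$ is analytic and even in the disc, with real Taylor coefficients, and $|q|\le(1+\delta)|b|$ by the Schwarz lemma. On the unit circle, apart from $b=\pm i$, we have $|v|=1$ and $|q-v^2|\le\delta$.

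Fix $0<\eta<1$. For large $\Lambda$ the quantity $1-\eta q$ is bounded away from zero, and we set

$$
R(z)=\frac{(\Lambda+\kappa)^n\,e^{-d\kappa}}{\kappa\,(1-\eta q)}.\tag{22}
$$

We first check that this is the retarded function of an admissible system. The argument for (14) gives $\operatorname{Re}\kappa\ge\operatorname{Im}z$ throughout the upper half-plane. Thus, at fixed $\Lambda$,

$$
|R(z)|\le\text{const}\cdot(1+|z|)^n\,e^{-d\operatorname{Im}z}/\operatorname{Im}z .
$$

An analytic function with this bound is the Fourier-Laplace transform of a tempered distribution $G$ supported in $[d,\infty)$ [17]. Here $G$ is real, because $R(-\bar z)=\overline{R(z)}$.

The boundary value $R(\omega+i0)$ is locally integrable. Its imaginary part is odd and vanishes for $|\omega|<\Lambda$. Define measures on $\omega\ge\Lambda$ by

$$
d\mu_{AB}=d\mu_{BA}=\frac1\pi\operatorname{Im}R(\omega+i0)\,d\omega,\qquad d\mu_{AA}=d\mu_{BB}=|d\mu_{AB}| .
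$$

This matrix is positive semidefinite. Its commutator is $C(s)=-i[G(s)-G(-s)]$, which satisfies (6) and reproduces (22).

Next we bound its tail. On the upper side of the cut $\omega>\Lambda$, write $\omega=\Lambda/\cos\alpha$ with $0<\alpha<\pi/2$. Then $b=e^{i\alpha}$, $\kappa=-i\Lambda\tan\alpha$ and $(\Lambda+\kappa)^ne^{-d\kappa}=\omega^nv$, so

$$
\mathcal B=\frac{2}{\pi\Lambda}\int_0^{\pi/2}\left|\operatorname{Re}\frac{v}{1-\eta q}\right|d\alpha .
$$

For $|v|=1$,

$$
\left|\operatorname{Re}\frac{v}{1-\eta v^2}\right|=\frac{(1-\eta)|\operatorname{Re}v|}{|1-\eta v^2|^2}\le\frac1{1+\eta}\operatorname{Re}\frac{1+\eta v^2}{1-\eta v^2}.
$$

Replacing $v^2$ by $q$ in the first and last expressions changes them by $O(\delta)$. The function $\operatorname{Re}[(1+\eta q)/(1-\eta q)]$ is bounded and harmonic, and equals one at $b=0$. By symmetry, its mean over each quarter of the circle is one. Therefore

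$$
\mathcal B\le\frac{1+o(1)}{(1+\eta)\Lambda}.\tag{23}
$$

Finally we evaluate $\mathcal M$. We have $R(0)=(2\Lambda)^ne^{-\Lambda d}/\Lambda$. On the contour, $R(z)/R(0)\to1$ pointwise, and (14) bounds this ratio by a constant times $\zeta^{n+1}e^{d|\nu|}$. The first term of (8) is $o(R(0))$ by (20) and (23). Dominated convergence in the second term gives

$$
\mathcal M=i\big(K(0)+o(1)\big)\,(2\Lambda)^ne^{-\Lambda d}/\Lambda .\tag{24}
$$

Changing $\hat O_B$ to $-\hat O_B$ gives a second admissible system with the same tail and the opposite value of $\mathcal M$. Neither system has modes below $\Lambda$. A method based on those modes returns the same answer for both, and so errs by at least $|\mathcal M|$ on one of them. We rescale $\mu$ to the prescribed tail using (23), and let $\Lambda\to\infty$ and then $\eta\to1$. Comparing with (21), we obtain our last result.

**Result 3.** *Assume (20). Consider all rules, linear or not, that estimate $\mathcal M$ from the restriction of the $\mu_{IJ}$ to $|\omega|<\Lambda$. The smallest possible worst-case error, over admissible systems with tail at most $\mathcal B$, is*

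$$
\left(2\left|\int f_A(t)f_B(t)\,dt\right|+o(1)\right)\mathcal B\,(2\Lambda)^n\,e^{-\Lambda d}.\tag{25}
$$

*The truncation of (18) attains this value.*

## VI. Examples in flat and curved space

We begin with the pointlike Minkowski example of [3]. Take $f_I=\lambda e^{-(t-t_I)^2/T^2+i\Omega t}$ with $t_B=-t_A=t_0/2$, so that

$$
K(s)=\lambda^2T\sqrt{\pi/2}\;e^{-\Omega^2T^2/2}\,e^{-(s+t_0)^2/2T^2}.
$$

For the massless vacuum in four dimensions, $d\mu_{AB}=\sin(\omega d)\,d\omega/(4\pi^2d)$ on $\omega>0$, and $R(z)=e^{izd}/(4\pi d)$. Equations (3) and (8) give $\mathcal M^-=i[K(d)+K(-d)]/(8\pi d)$, which agrees with the closed form in [3].

The usual mode sum has weight $-\int K(s)e^{-i\omega|s|}ds=2iK(0)/\omega+O(\omega^{-3})$. Truncating it leaves the error

$$
\frac{iK(0)\cos\Lambda d}{2\pi^2d^2\Lambda}+O(\Lambda^{-2}).
$$

For our sum we may take $n=1$, with $\mathcal B\le1/(2\pi^2d\Lambda)$. The same modes then give

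$$
|\mathcal M-\mathcal M_\Lambda|\le\frac{2K(0)+o(1)}{\pi^2d}\,e^{-\Lambda d}.
$$

More generally, suppose that $\mu_{II}([-\Lambda,\Lambda])=O(\Lambda^{D-2})$, the usual growth for a scalar field in $D\ge3$ spacetime dimensions. Positivity gives $2|d\mu_{AB}|\le d\mu_{AA}+d\mu_{BB}$. With $n=D-2$ we then have $\mathcal B=O(1/\Lambda)$, and

$$
|\mathcal M-\mathcal M_\Lambda|=O\big(\Lambda^{D-3}e^{-\Lambda d}\big).\tag{26}
$$

This applies to the anti-de Sitter series of [8] in every dimension. Its frequencies are equally spaced, and its coefficients are Gegenbauer polynomials bounded by $C_j^{(D-2)/2}(1)=O(j^{D-3})$. Thus (18) converges exponentially even where the original series diverges, and no subtracted terms have to be summed separately.

Ordinary Klein-Gordon fields already show that (26) is sharp in four dimensions. Place the detectors at antipodal points of the Einstein static universe of radius $\ell$, so that $d=\pi\ell$. A conformally coupled field of mass $m$ has $\omega_j^2=j^2/\ell^2+m^2$ and

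$$
d\mu_{AB}=\sum_{j\ge1}\frac{(-1)^{j-1}j^2}{4\pi^2\ell^3\omega_j}\,\delta(\omega-\omega_j)\,d\omega,\qquad R(z)=\frac{\sqrt{m^2-z^2}}{4\pi\sinh\big(d\sqrt{m^2-z^2}\big)}.
$$

The second expression is the antipodal Green function of $-\nabla^2+\ell^{-2}+m^2-z^2$ on the three-sphere. At this caustic, the terms of the usual mode sum do not even tend to zero.

Compare the masses $m=\Lambda$ and $m=2\Lambda$. Neither field has modes below $\Lambda$. With $n=2$ and Gaussian switching, a Riemann sum gives $\mathcal B=(1+o(1))/(8\pi m)$, and the argument leading to (24) gives

$$
\mathcal M=i\big(K(0)+o(1)\big)\frac{m\,e^{-md}}{2\pi}.
$$

Any rule based on the low modes therefore errs by at least $(|K(0)|+o(1))\Lambda e^{-\Lambda d}/(4\pi)$ on one of these two fields. This is asymptotically one quarter of the error that (21) guarantees for both.

## VII. Conclusions

The reduction of the entangling term to mutual information terms does not require the commutator to vanish. It is enough that the detectors do not overlap, and the number of terms is then set by the longest exchange of signals that either detector could initiate. In stationary situations, the light travel time between the detectors also controls the ultraviolet behaviour. For Gaussian switching, the modes below $\Lambda$ determine the whole entangling term to the accuracy (25), and the weights (16) achieve this accuracy.

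These results concern second-order perturbation theory and disjoint detectors, which excludes Gaussian *spatial* smearing. The optimality statements are worst-case statements. The constant in (25) refers to all admissible systems, and further knowledge of a particular field, such as a closed-form Wightman function, can give more. The method should be most useful where such knowledge is lacking, as for black holes in the Boulware, Unruh or Hartle-Hawking states. We leave open whether the same exponential rate holds for pointlike detectors in relative motion, or at higher orders, where time ordering also acts within a single detector.
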